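\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremJ}{Theorem J}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\sH}{\mathsf H}
\newcommand{\BH}{\mathfrak B(\mathsf H)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Sl}{\mathcal S}
\newcommand{\ssp}{\sigma_S}
\newcommand{\id}{\mathit{id}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[An elementary slice functional calculus]{An elementary construction of the\\ continuous slice functional calculus}
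\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the continuous slice functional calculus of Ghiloni, Moretti and Perotti for a bounded normal operator $T$ on a quaternionic Hilbert space. It presupposes no spectral theory, either real or complex. The intrinsic calculus, with its isometry and spectral map properties, comes from one lemma on approximate eigenvectors and from the Weierstrass theorem. The decomposition $T=A+JB$ and a compatible left scalar multiplication are then obtained together, by choosing a maximal real subspace. The complex, circular and general slice calculi all factor through one isometric homomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Operators on quaternionic Hilbert spaces were studied by Teichm\"uller \cite{Tei} and Viswanath \cite{Vis}, and they underlie quaternionic quantum mechanics \cite{Adler,Emch}. Their continuous functional calculus is more recent. Ghiloni, Moretti and Perotti \cite{GMP} built it on the spherical spectrum $\ssp(T)$ of \cite{CSS}, using the slice functions of \cite{GP}. It then became the starting point for the proof of the spectral theorem in \cite{ACK}.

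Our purpose is to derive this calculus from elementary Hilbert space geometry and the Weierstrass approximation theorem. The results are known, and the contribution lies in the proof. No separability is assumed.

\subsection{The main theorems and two key steps}
Let $\sH\neq\{0\}$ be a quaternionic Hilbert space and let $T\in\BH$ be normal. The central result is \cite[Theorem~7.4]{GMP}, proved here as Theorem~\ref{thm:main}.

\begin{theoremA}
There is exactly one continuous unital $^*$-homomorphism $f\mapsto f(T)$ from the real algebra of continuous intrinsic slice functions on $\ssp(T)$ to $\BH$ which sends the inclusion map to $T$. It satisfies
\[
\|f(T)\|=\|f\|_\infty,\qquad \ssp(f(T))=f(\ssp(T)).
\]
\end{theoremA}

In \cite{GMP} this rests on the following structure theorem (Theorems 5.9 and 5.14 there), proved here as Theorem~\ref{thm:J}.

\begin{theoremJ}
One can write $T=A+JB$ with commuting $A,B,J\in\BH$, where $A$ is self-adjoint, $B$ is positive, and $J$ is anti self-adjoint and unitary. Moreover, $J=L_i$ for a left scalar multiplication $q\mapsto L_q$ commuting with $A$ and $B$.
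\end{theoremJ}

We prove the two theorems in the opposite order. The first key step is Lemma~\ref{lem:key}: if finitely many operators have common approximate null vectors, these can be chosen to be approximate eigenvectors of a given symmetric operator commuting with them. Two applications show that, if a real polynomial in $T,T^*$ is not invertible, then that polynomial vanishes at an approximate eigenvalue of $T$. For three choices of the polynomial, this one statement identifies the spectrum, shows that it is non-empty, and gives the norm formula. Theorem A follows by density.

The second key step is Proposition~\ref{prop:real}. Commuting self-adjoint operators, applied to a single vector, span a real subspace on which the quaternionic scalar product is real. A suitable maximal subspace with real scalar product yields the whole left multiplication, and with it $J$.

The remaining calculi of \cite{GMP} are then obtained by restricting functions to a half-plane (Theorem~\ref{thm:pi}). This gives the exact norm and spectrum of $f(T)$ for every continuous slice function $f$, including the isometry of the circular calculus, which is announced without proof in \cite{GMP}.

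\subsection{Earlier proofs and sources}
The proof in \cite{GMP} uses a spectral radius formula obtained by complex analysis, the polar decomposition, a Borel calculus and an $L^2$ model for self-adjoint operators, and the passage to a complex subspace determined by $J$. It then invokes the continuous calculus for complex normal operators and, for the left multiplication, their spectral representation theorem. A book treatment of the subject is \cite{CGK}.

The shortest later approaches known to us reach the complex theory more directly. Gantner \cite{Gan} and Benabdi and Barraa \cite{BB} restrict the scalars to a complex plane. Vasilescu \cite{Vas} complexifies the underlying real space and restricts the resulting spectral integrals. Huo, Sabadini and Xu \cite{HSX} transfer a complex spectral measure, which defines a complex structure on the non-real spectral subspace, and then extend that structure to the whole space. For real Hilbert spaces there is also a route through real Gelfand theory \cite{AK}. Such reductions give Theorem A quickly, but its analytic content remains inside the quoted complex or Banach algebra theorem. Here Section~\ref{sec:spectrum} replaces both the reduction and the quoted theorem. Theorems A and J are proved without measures, holomorphic functions, maximal ideals, the spectral radius formula or the polar decomposition, and $\Ker(T-T^*)$ needs no separate treatment.

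Several ingredients are classical. Elementary proofs of the complex calculus through polynomials in $T,T^*$ are due to Bernau \cite{Bernau} and Whitley \cite{Whi}. Treating sequences as if they were eigenvectors goes back at least to Berberian \cite{Ber}. Lemma~\ref{lem:key} is a real symmetric version of the projection property of the joint approximate point spectrum \cite{Bun,CD}. Its proof adapts the textbook argument that a compact symmetric operator $X$ has $\|X\|$ or $-\|X\|$ as an eigenvalue. Proposition~\ref{prop:real} combines the usual exhaustion by cyclic subspaces with a variant of the vector $x-(Jx)i$ from \cite[Lemma~3.9]{GMP}. Finally, integrating quaternion-valued functions over a half-plane, with the help of a left multiplication, is the point of view of \cite{GMP2}. Theorem~\ref{thm:pi} is the continuous part of that theory, obtained without spectral measures.

\section{Quaternionic Hilbert spaces}

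\subsection{Quaternions}
Let $\bS=\{\eta\in\bH : \eta^2=-1\}$. \emph{We fix an arbitrary pair of anticommuting units $i,j\in\bS$}; they play the role of $\jmath,\kappa$ in \cite{GMP}. Put $k=ij$, $(e_0,e_1,e_2,e_3)=(1,i,j,k)$ and $\C=\R+\R i$.

The conjugacy class of $s\in\bH$ is $\re s+|\im s|\,\bS$. It is the zero set of
\[
\Delta_s(q)=q^2-2(\re s)q+|s|^2=(q-\re s)^2+|\im s|^2 .
\]
For $E\subset\bH$, let $\Omega_E$ be the union of the conjugacy classes that meet $E$. The set $E$ is \emph{circular} if $E=\Omega_E$.

\subsection{Spaces and operators}
Throughout, $\sH\neq\{0\}$ is a right quaternionic Hilbert space, with $\ip{up}{vq}=\bar p\ip uv q$. We write $\BH$ for the real Banach algebra of bounded right $\bH$-linear operators. Algebras and homomorphisms are understood over $\R$.

With the scalar product $\re\ip uv$, the space $\sH$ becomes a real Hilbert space $\sH_\R$, and $\ip uv=\sum_\ell (\re\ip{ue_\ell}{v})\,e_\ell$. Consequently, orthogonal complements of right $\bH$-subspaces and adjoints of elements of $\BH$ are the same in $\sH$ and in $\sH_\R$. In particular, $\|S^*S\|=\|S\|^2$ and $(\Ran S)^\perp=\Ker S^*$.

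An operator $S\in\BH$ is \emph{positive} if $\ip u{Su}\in[0,\infty)$ for all $u$. The \emph{spherical spectrum} of $S\in\BH$ is
\[
\ssp(S)=\{s\in\bH : \Delta_s(S)\text{ is not invertible in }\BH\}.
\]

\begin{lemma}\label{lem:basic}
Let $S\in\BH$.
\begin{itemize}
\item[(a)] If $S$ is normal and not invertible, then $Su_n\to0$ for some unit vectors $u_n$.
\item[(b)] $S^*S-\|S\|^2I$ is not invertible.
\item[(c)] If $S$ is positive, then it is self-adjoint.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise $\|S^*u\|=\|Su\|\ge c\|u\|$ for some $c>0$. Then $\Ran S$ is closed and has zero orthogonal complement, so $S$ has a bounded inverse.

(b) For $\|u\|=1$, expanding the square gives
\[
\big\|S^*Su-\|S\|^2u\big\|^2\le2\|S\|^2\big(\|S\|^2-\|Su\|^2\big),
\]
and the right side can be made arbitrarily small.

(c) Let $E=S-S^*$. Then $E^*=-E$ and $\ip u{Eu}=0$ for all $u$. Expanding $\ip{u+v}{E(u+v)}=0$ shows that $\ip u{Ev}$ is always real. Replacing $v$ by $vi$ shows that it is zero.
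\end{proof}

\section{Left multiplications and real subspaces}

The result of this section is needed for Theorem J but not for Theorem A.

A \emph{Hilbert basis} of $\sH$ is an orthonormal set $N$ with $N^\perp=\{0\}$. The vectors $we_\ell$, with $w\in N$, then form an orthonormal basis of $\sH_\R$, so $u=\sum_{w\in N}w\ip wu$ for all $u$. The \emph{left scalar multiplication} induced by $N$ is
\[
L_qu=\sum_{w\in N}wq\ip wu\qquad(q\in\bH).
\]
Thus $L_q$ is the element of $\BH$ with $L_qw=wq$ for $w\in N$. Checking on $N$ shows that $q\mapsto L_q$ is a unital $^*$-homomorphism. In particular, $L_i$ is anti self-adjoint and unitary.

\begin{proposition}\label{prop:real}
Let $\cA\subset\BH$ be the unital real algebra generated by a commuting family of self-adjoint operators, and let $B\in\cA$. Let $C\in\BH$ commute with $\cA$ and satisfy $C^*=-C$ and $C^2=-B^2$. Then there is a left scalar multiplication such that every $L_q$ commutes with $\cA$ and $C=L_iB$.
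\end{proposition}

\begin{proof}
All elements of $\cA$ are self-adjoint. The set
\[
V=\{u\in\sH : Cu=(Bu)i\}
\]
is a closed $\cA$-invariant real subspace. By Zorn's lemma, choose $M$ maximal among the $\cA$-invariant real subspaces of $V$ on which the scalar product takes only real values. By maximality, $M$ is closed.

We claim that $W=\{x:\ip mx=0\text{ for all }m\in M\}$ is zero. It is a right $\bH$-subspace invariant under $\cA$. It is invariant under $C$ as well, since
\[
\ip m{Cx}=-\ip{(Bm)i}{x}=0\qquad(m\in M,\ x\in W).
\]
Suppose $0\neq x\in W$. The vector $y=Bx-(Cx)i$ lies in $W\cap V$, because
\[
Cy=BCx+(B^2x)i=(By)i .
\]
If $y=0$, then $Cx=-(Bx)i$, so $C(xj)=(B(xj))i$ and $xj\in W\cap V$. In either case $W\cap V$ contains some $u\ne0$, and then $\cA u\subset W\cap V$. For $S,S'\in\cA$, the number $\ip{Su}{S'u}=\ip u{SS'u}$ is real, as $SS'$ is self-adjoint. Hence $M+\cA u$ contradicts the maximality of $M$. This proves the claim.

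An orthonormal basis $N$ of the real Hilbert space $M$ is therefore a Hilbert basis of $\sH$. Each $m\in M$ has real coordinates in this basis, so $L_qm=mq$. For $S\in\cA$ and $m\in M$ we get
\[
SL_qm=(Sm)q=L_qSm,\qquad Cm=(Bm)i=L_iBm .
\]
Elements of $\BH$ that agree on $N$ are equal, so the proof is finished.
\end{proof}

\section{Approximate eigenvectors and spectrum}\label{sec:spectrum}

\subsection{A lemma on real Hilbert spaces}
Let $\cY$ be a finite set of bounded operators on a real Hilbert space. A \emph{null sequence} for $\cY$ is a sequence of unit vectors $u_n$ such that $Yu_n\to0$ for every $Y\in\cY$.

\begin{lemma}\label{lem:key}
Let $X$ be a bounded symmetric operator commuting with every member of $\cY$. If $\cY$ has a null sequence, then so does $\cY\cup\{X-tI\}$ for some $t\in\R$.
\end{lemma}

\begin{proof}
Let $r$ be the supremum of $\limsup_n\|Xu_n\|$ over all null sequences for $\cY$. For each $n$ we can pick a unit vector $u_n$ with $\|Xu_n\|>r-1/n$ and $\|Yu_n\|<1/n$ for all $Y\in\cY$. This is a null sequence, so $\|Xu_n\|\to r$. If $r=0$, take $t=0$.

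If $r>0$, the vectors $Xu_n/\|Xu_n\|$, for large $n$, form another null sequence for $\cY$. Hence $\limsup_n\|X^2u_n\|\le r^2$, and
\[
\|(X^2-r^2I)u_n\|^2=\|X^2u_n\|^2-2r^2\|Xu_n\|^2+r^4\longrightarrow0 .
\]
Put $v_n=(X+rI)u_n$. Then $(X-rI)v_n\to0$, and $Yv_n\to0$ for $Y\in\cY$. If $v_n\to0$, take $t=-r$ and the sequence $u_n$. Otherwise, take $t=r$ and normalize a subsequence of $v_n$ that is bounded away from zero.
\end{proof}

\subsection{Spectrum and norm of a normal operator}
\emph{From now on, $T\in\BH$ is normal.} Let $\cP$ be the commutative algebra of functions
\[
p(q)=\sum_{m,n} a_{mn}\,q^m\bar q^{\,n}\qquad(q\in\bH),
\]
where the sum is finite and the coefficients are real. The values of $p$ on $\C$ determine its coefficients, so we may set $p(T)=\sum a_{mn}T^m(T^*)^n$. The map $p\mapsto p(T)$ is a unital homomorphism with $\bar p(T)=p(T)^*$. In particular, $p(T)$ is normal.

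Let $\Sigma\subset\bH$ be the zero set of
\[
d(q)=\inf_{\|u\|=1}\big(\|Tu-uq\|+\|T^*u-u\bar q\|\big).
\]
The function $d$ is Lipschitz and $d(q)\ge|q|-\|T\|$. Replacing $u$ by $us$, with $|s|=1$, shows that $d(s^{-1}qs)=d(q)$. Thus $\Sigma$ is compact and circular.

\begin{lemma}\label{lem:zero}
The set $\Sigma$ has the following properties.
\begin{itemize}
\item[(a)] For each $q\in\Sigma$ there are unit vectors $u_n$ such that $p(T)u_n-u_np(q)\to0$ for all $p\in\cP$.
\item[(b)] If $p\in\cP$ and $p(T)$ is not invertible, then $p$ has a zero in $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a minimizing sequence for $d(q)$. The assertion holds for real constants and for the generators $q$ and $\bar q$. It passes to sums, and it passes to products by the identity
\[
SS'u-uab=S(S'u-ub)+(Su-ua)b\qquad(S,S'\in\BH,\ a,b\in\bH).
\]

(b) Put $A=\frac12(T+T^*)$, $C=\frac12(T-T^*)$ and $Du=-(Cu)i$. On $\sH_\R$, the map $u\mapsto ui$ is orthogonal with square $-I$, hence skew-symmetric. It commutes with all of $\BH$, and $C$ is also skew-symmetric. So $A$ and $D$ are symmetric on $\sH_\R$, and they commute with each other and with $p(T)$. Moreover,
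\[
Tu=Au+(Du)i,\qquad T^*u=Au-(Du)i .
\]
By Lemma~\ref{lem:basic}(a), $\{p(T)\}$ has a null sequence. Apply Lemma~\ref{lem:key} with $X=A$, and then to the enlarged set with $X=D$. We obtain $\alpha,\beta\in\R$ and a null sequence $u_n$ for $\{p(T),A-\alpha I,D-\beta I\}$. With $z=\alpha+i\beta$, we have $Tu_n-u_nz\to0$ and $T^*u_n-u_n\bar z\to0$. Hence $z\in\Sigma$, and the proof of (a) gives $|p(z)|=\lim_n\|p(T)u_n\|=0$.
\end{proof}

\begin{theorem}\label{thm:norm}
The spherical spectrum $\ssp(T)$ equals $\Sigma$. It is non-empty, compact and circular, and
\[
\|p(T)\|=\max_{q\in\ssp(T)}|p(q)|\qquad(p\in\cP).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:zero}(b) with $p=0$ shows that $\Sigma\neq\emptyset$.

If $s\in\Sigma$, then Lemma~\ref{lem:zero}(a) gives $\Delta_s(T)u_n\to0$, so $s\in\ssp(T)$. If $s\in\ssp(T)$, then $\Delta_s$ has a zero in $\Sigma$ by Lemma~\ref{lem:zero}(b). This zero is conjugate to $s$, so $s\in\Sigma$.

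By Lemma~\ref{lem:zero}(a), $|p(q)|\le\|p(T)\|$ on $\Sigma$. By Lemmas~\ref{lem:basic}(b) and \ref{lem:zero}(b), the function $\bar pp-\|p(T)\|^2\in\cP$ has a zero in $\Sigma$. Equality holds at that point.
\end{proof}

\section{Algebras of slice functions}

Put $K=\ssp(T)\cap\C$ and $K^\pm=\{\alpha+i\beta\in K:\pm\beta\ge0\}$. Following \cite{GP}, a \emph{continuous slice function} on $\ssp(T)=\Omega_K$ is a function of the form
\[
f(\alpha+\eta\beta)=F_1(z)+\eta F_2(z)\qquad(z=\alpha+i\beta\in K,\ \eta\in\bS),
\]
whose \emph{components} $F_1,F_2\in C(K,\bH)$ satisfy $F_1(\bar z)=F_1(z)$ and $F_2(\bar z)=-F_2(z)$. Let $\Sl$ be the space of these functions, with the supremum norm. The formulas
\[
F_1(z)=\tfrac12\big(f(z)+f(\bar z)\big),\qquad F_2(z)=-\tfrac i2\big(f(z)-f(\bar z)\big)
\]
show that $f\mapsto f|_K$ is a bijection from $\Sl$ onto $C(K,\bH)$, and that
\begin{equation}\label{eq:rep}
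f(\alpha+\eta\beta)=\tfrac12(1-\eta i)f(z)+\tfrac12(1+\eta i)f(\bar z).
\end{equation}

The \emph{slice product} $f\cdot g$ has components $(F_1G_1-F_2G_2,\,F_1G_2+F_2G_1)$, and $f^*$ has components $(\overline{F_1},-\overline{F_2})$. Quaternions act on either side by slice multiplication with constants. There are three distinguished $^*$-subalgebras:
\begin{itemize}
\item $\Sl_\R$, the \emph{intrinsic} functions, whose components are real-valued;
\item $\Sl_\C$, the \emph{$\C$-slice} functions, whose components are $\C$-valued; equivalently, $f(K)\subset\C$;
\item $\Sl_c$, the \emph{circular} functions, for which $F_2=0$.
\end{itemize}
Expanding the components in the basis $(e_\ell)$ writes each $f\in\Sl$ uniquely as $\sum_\ell f_\ell e_\ell$ with $f_\ell\in\Sl_\R$. Here $f\in\Sl_\C$ exactly when $f_2=f_3=0$. We denote inclusion maps into $\bH$ by $\id$. For $g\in C(K^+,\bH)$, define
\[
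g^\natural(q)=g(\re q+i|\im q|)\qquad(q\in\ssp(T)).
\]

\begin{lemma}\label{lem:slice}
Slice functions have the following properties.
\begin{itemize}
\item[(a)] On $\Sl_\R$, product and involution are the pointwise product and conjugation. If $f\in\Sl_\R$, then $f(s^{-1}qs)=s^{-1}f(q)s$ for $s\ne0$. If in addition $f$ has no zero, then $1/f\in\Sl_\R$.
\item[(b)] The restrictions of the functions in $\cP$ are dense in $\Sl_\R$.
\item[(c)] If $f\in\Sl_\C$ or $g\in\Sl_c$, then $f\cdot g=fg$ on $K$. If $f\in\Sl_\C\cup\Sl_c$, then $f^*=\bar f$ on $K$.
\item[(d)] Restriction to $K^+$ is an isometric $^*$-isomorphism from $\Sl_c$ onto $C(K^+,\bH)$ with its pointwise operations. Its inverse is $g\mapsto g^\natural$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first assertions hold because real components commute with all quaternions. The function $1/f$ has components $(F_1,-F_2)/(F_1^2+F_2^2)$.

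(b) The restrictions lie in $\Sl_\R$ because $\id\in\Sl_\R$. Given $f\in\Sl_\R$ and $\varepsilon>0$, the Weierstrass theorem provides $P(z)=\sum c_{mn}z^m\bar z^n$, with $c_{mn}\in\C$, such that $|f-P|\le\varepsilon$ on $K$. Since $f(z)=\overline{f(\bar z)}$, the same bound holds with $\overline{P(\bar z)}$ in place of $P(z)$. It therefore holds for the average of the two, which has coefficients $\re c_{mn}$ and defines some $p\in\cP$. By (a), $|f-p|$ is constant on conjugacy classes, so $\|f-p\|_\infty\le\varepsilon$.

(c) Expand $(F_1+iF_2)(G_1+iG_2)$. The result is $F_1G_1-F_2G_2+i(F_1G_2+F_2G_1)$ if $F_1,F_2$ commute with $i$, and also if $G_2=0$. Likewise, $\bar f=\overline{F_1}-\overline{F_2}\,i$ equals $f^*$ on $K$ whenever $F_2$ commutes with $i$.

(d) A circular function is constant on conjugacy classes, and each class in $\ssp(T)$ meets $K^+$ exactly once. Conversely, $g^\natural$ is the slice function with components $(g^\natural|_K,0)$. Now use (c).
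\end{proof}

\section{The functional calculi}

\subsection{Intrinsic functions of $T$}

\begin{theorem}\label{thm:main}
Exactly one continuous $^*$-homomorphism
\[
\Psi_\R:\Sl_\R\to\BH,\qquad f\mapsto f(T),
\]
satisfies $\Psi_\R(1)=I$ and $\Psi_\R(\id)=T$. For every $f\in\Sl_\R$:
\begin{itemize}
\item[(a)] $f(T)$ is normal and commutes with each element of $\BH$ that commutes with $T$ and $T^*$;
\item[(b)] $\|f(T)\|=\|f\|_\infty$;
\item[(c)] $\ssp(f(T))=f(\ssp(T))$.
\end{itemize}
\end{theorem}

\begin{proof}
Any such homomorphism sends $p|_{\ssp(T)}$ to $p(T)$ for $p\in\cP$, so uniqueness follows from Lemma~\ref{lem:slice}(b). By Theorem~\ref{thm:norm}, this rule is well defined and isometric. It extends by density to a $^*$-homomorphism satisfying (a) and (b).

Next we show that
\begin{equation}\label{eq:inv}
f(T)\text{ is invertible}\iff f\text{ has no zero}.
\end{equation}
If $f$ has no zero, then $(1/f)(T)$ is the inverse. If $f(q)=0$, take $u_n$ as in Lemma~\ref{lem:zero}(a). For every $p\in\cP$,
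\[
\limsup_n\|f(T)u_n\|\le\|f-p\|_\infty+|p(q)|\le2\|f-p\|_\infty .
\]
Hence $f(T)u_n\to0$, and $f(T)$ is not invertible.

Since $\Delta_s(f(T))=(\Delta_s\circ f)(T)$, it follows that $s\in\ssp(f(T))$ if and only if $f$ takes a value conjugate to $s$. The range of $f$ is circular by Lemma~\ref{lem:slice}(a), which gives (c).
\end{proof}

\subsection{The decomposition $T=A+JB$}

\begin{theorem}\label{thm:J}
There are $A,B,J\in\BH$ such that:
\begin{itemize}
\item[(i)] $T=A+JB$;
\item[(ii)] $A$ is self-adjoint and $B$ is positive;
\item[(iii)] $J^*=-J$ and $J^2=-I$;
\item[(iv)] $A$, $B$ and $J$ commute pairwise.
\end{itemize}
Every such triple has the following properties.
\begin{itemize}
\item[(a)] $A=\frac12(T+T^*)$, and $B=\frac12|T-T^*|$, the only positive square root of $-\frac14(T-T^*)^2$. The restriction of $J$ to $\Ker(T-T^*)^\perp$ is determined by $T$.
\item[(b)] There is a left scalar multiplication with $L_i=J$ such that every $L_q$ commutes with $A$ and $B$. This remains true if $B$ is only assumed self-adjoint.
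\end{itemize}
\end{theorem}

\begin{proof}
Let $A$, $C$ and $B$ be the images under $\Psi_\R$ of the intrinsic functions $\re q$, $\im q=\frac12(q-\bar q)$ and $|\im q|$. They commute, and
\[
A=\tfrac12(T+T^*),\qquad C=\tfrac12(T-T^*),\qquad C^2=-B^2 .
\]
The operator $B$ is positive, being the square of the self-adjoint image of $|\im q|^{1/2}$. Apply Proposition~\ref{prop:real} to the algebra $\cA$ generated by $A$ and $B$. Then $J=L_i$ satisfies (i)--(iv).

(a) Let $A,B,J$ now be any triple satisfying (i)--(iv). By Lemma~\ref{lem:basic}(c), $T^*=A-JB$. Hence $A=\frac12(T+T^*)$, $JB=C$ and $B^2=-C^2$.

A positive operator $S$ is determined by its square. Indeed, by Theorem~\ref{thm:norm} applied to $S$, each point of $\ssp(S)$ is a limit of numbers $\ip{u_n}{Su_n}$ with $\|u_n\|=1$. So $\ssp(S)\subset[0,\|S\|]$. If real polynomials $P_n$ converge uniformly to $\sqrt t$ on $[0,\|S^2\|]$, the same theorem gives $P_n(S^2)\to S$.

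Thus $B$ is unique. The equation $JB=C$ determines $J$ on $\overline{\Ran B}=(\Ker B)^\perp$, and $\Ker B=\Ker C$ because $J$ is injective.

(b) Apply Proposition~\ref{prop:real} to the algebra generated by $A$ and $B$, with the pair $(I,J)$ in place of $(B,C)$.
\end{proof}

Any such $J$ commutes with $T$ and $T^*$. By Theorem~\ref{thm:main}(a), it commutes with $f(T)$ for all $f\in\Sl_\R$.

\subsection{Quaternion-valued functions on the upper spectrum}
\emph{For the rest of the paper, fix any $A,B,J$ satisfying {\rm(i)--(iv)} and any left scalar multiplication as in Theorem~\ref{thm:J}{\rm(b)}.}

\begin{theorem}\label{thm:pi}
Exactly one continuous $^*$-homomorphism $\pi:C(K^+,\bH)\to\BH$ sends each constant $q$ to $L_q$ and $\id$ to $T$. Moreover:
\begin{itemize}
\item[(a)] $\pi(g)$ is normal and $\|\pi(g)\|=\|g\|_\infty$ for every $g$;
\item[(b)] $\ssp(\pi(g))=\Omega_{g(K^+)}$ for every $g$;
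\item[(c)] $\pi(f|_{K^+})=\Psi_\R(f)$ for every $f\in\Sl_\R$.
\end{itemize}
\end{theorem}

\begin{proof}
Such a map sends the real coordinates $\alpha,\beta$ of $K^+$ to $\frac12(T+T^*)=A$ and $-\frac12J(T-T^*)=B$. These coordinates and the constants generate a dense subalgebra by the Weierstrass theorem. This proves uniqueness.

For real-valued $h\in C(K^+,\bH)$, the function $h^\natural$ is intrinsic and has the same range as $h$. Put $\pi(h)=\Psi_\R(h^\natural)$. By the proof of Theorem~\ref{thm:J}, $\pi(\alpha)=A$ and $\pi(\beta)=B$. So $\pi(h)$ is a norm limit of real polynomials in $A$ and $B$; it is self-adjoint and commutes with every $L_q$. Therefore
\[
\pi\Big(\sum_\ell h_\ell e_\ell\Big)=\sum_\ell\pi(h_\ell)L_{e_\ell}\qquad(h_\ell\text{ real-valued})
\]
defines a $^*$-homomorphism with $\pi(q)=L_q$ and $\pi(\id)=A+BJ=T$.

For every $g$, the function $|g|^2$ is real-valued and
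\[
\pi(g)^*\pi(g)=\pi(|g|^2)=\pi(g)\pi(g)^* .
\]
With Theorem~\ref{thm:main}(b), this gives (a), and hence continuity. With \eqref{eq:inv}, it shows that $\pi(g)$ is invertible exactly when $g$ has no zero. Applying this to $\Delta_s\circ g$ gives (b). Finally, (c) follows from Lemma~\ref{lem:slice}(a) and the uniqueness in Theorem~\ref{thm:main}.
\end{proof}

For an arbitrary $f=\sum_\ell f_\ell e_\ell\in\Sl$, define $f(T)=\pi(f|_{K^+})$. By (c),
\begin{equation}\label{eq:def}
f(T)=\Psi_\R(f_0)+\Psi_\R(f_1)J+\Psi_\R(f_2)L_j+\Psi_\R(f_3)JL_j ,
\end{equation}
which is the definition used in \cite[Section~7]{GMP}. By (a) and (b), $f(T)$ is normal and
\begin{equation}\label{eq:all}
\|f(T)\|=\max_{K^+}|f|\le\|f\|_\infty,\qquad \ssp(f(T))=\Omega_{f(K^+)} .
\end{equation}
We now read off Theorems 7.8 and 7.10 and Proposition 7.12 of \cite{GMP}.

\subsection{$\C$-slice functions of $T$}

\begin{theorem}\label{thm:C}
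The map $f\mapsto f(T)$ is the only continuous unital $^*$-homomorphism $\Psi_\C:\Sl_\C\to\BH$ that sends $\id$ to $T$ and is complex linear, in the sense that $\Psi_\C(f\cdot i)=\Psi_\C(f)J$. For every $f=f_0+f_1i\in\Sl_\C$:
\begin{itemize}
\item[(a)] $f(T)=\Psi_\R(f_0)+\Psi_\R(f_1)J$;
\item[(b)] $f(T)$ is normal and commutes with $J$;
\item[(c)] $\ssp(f(T))=\Omega_{f(K^+)}$ and $\|f(T)\|=\max_{K^+}|f|$;
\item[(d)] $f(T)=0$ if and only if $f|_{K^+}=0$. Equivalently, there is $g\in C(K^-,\C)$ vanishing on $K\cap\R$ such that
\[
f(\alpha+\eta\beta)=\tfrac12(1+\eta i)\,g(\alpha-i\beta)\qquad(\alpha+i\beta\in K^+,\ \eta\in\bS).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Any such homomorphism equals $\Psi_\R$ on $\Sl_\R$. It is therefore given by (a), and so is unique. Lemma~\ref{lem:slice}(c) and Theorem~\ref{thm:pi} show that $f\mapsto\pi(f|_{K^+})$ is such a homomorphism. Its values commute with $J=\pi(i)$ because $f(K^+)\subset\C$. The remaining assertions follow from \eqref{eq:all} and \eqref{eq:rep}, with $g=f|_{K^-}$.
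\end{proof}

\subsection{Circular and general slice functions of $T$}

\begin{theorem}\label{thm:c}
The map $f\mapsto f(T)$ is the only continuous unital $^*$-homomorphism $\Psi_c:\Sl_c\to\BH$ such that:
\begin{itemize}
\item[(i)] $\Psi_c(q\cdot f)=L_q\Psi_c(f)$ and $\Psi_c(f\cdot q)=\Psi_c(f)L_q$ for $q\in\bH$;
\item[(ii)] $\Psi_c(\id^\natural)=T$, where $\id^\natural(q)=\re q+i|\im q|$.
\end{itemize}
For every $f\in\Sl_c$, the operator $f(T)$ is normal, is given by \eqref{eq:def}, and satisfies
\[
\|f(T)\|=\|f\|_\infty,\qquad\ssp(f(T))=\Omega_{f(\ssp(T))}.
\]
\end{theorem}

\begin{proof}
For a unital homomorphism, (i) says exactly that each constant $q$ is sent to $L_q$. The statement is thus Theorem~\ref{thm:pi}, transported by the isomorphism of Lemma~\ref{lem:slice}(d).
\end{proof}

\begin{remark}
In \cite[Theorem~7.10]{GMP}, the normalization is written $\Psi_c(\id)=T$. However, $\id$ belongs to $\Sl_c$ only when $\ssp(T)\subset\R$, and in that case $\id=\id^\natural$. Condition (ii) makes sense for every $T$, and by \eqref{eq:def} it characterizes the map constructed there.
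\end{remark}

\begin{proposition}
The map $f\mapsto f(T)$ is real linear and contractive on $\Sl$. For $f,g\in\Sl$:
\begin{itemize}
\item[(a)] $(f\cdot g)(T)=f(T)g(T)$ if $f\in\Sl_\C$ or $g\in\Sl_c$;
\item[(b)] $(c\cdot f)(T)=L_cf(T)$ for $c\in\C$, and $(f\cdot q)(T)=f(T)L_q$ for $q\in\bH$;
\item[(c)] $f(T)^*=(\tilde f^{\,*})(T)$, where $\tilde f=f_0+f_1i+f_2^*j+f_3^*k$.
\end{itemize}
\end{proposition}

\begin{proof}
Linearity is clear, and contractivity is part of \eqref{eq:all}. Lemma~\ref{lem:slice}(c) gives (a), of which (b) is a special case. For (c), note that each $f_\ell$ is $\C$-valued on $K$, and that $j\bar c=cj$ and $k\bar c=ck$ for $c\in\C$. Hence, on $K$,
\[
\bar f=\bar f_0-\bar f_1i-f_2j-f_3k=\tilde f^{\,*}.
\]
Restrict to $K^+$ and apply $\pi$.
\end{proof}

\begin{remark}
The agreement with the slice regular calculus of \cite{CSS}, proved in \cite{GMP} through Runge's theorem, can also be seen from $\pi$. Let $f$ be slice regular on a circular open set $U\supset\ssp(T)$, so that $f=\sum_\ell f_\ell e_\ell$ on $U\cap\C$ with holomorphic $f_\ell:U\cap\C\to\C$. Let $\Gamma$ be a cycle in $(U\cap\C)\setminus K$ with winding number $1$ on $K$ and $0$ outside $U\cap\C$. The slice regular calculus assigns to $f$ the operator
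\[
\frac1{2\pi}\int_\Gamma\Delta_s(T)^{-1}(L_{\bar s}-T)\,ds\,i^{-1}f(s),
\]
where the quaternionic factors on the right act through $L$. The kernel $\Delta_s(T)^{-1}(L_{\bar s}-T)$ is the image of $z\mapsto(s-z)^{-1}$ under the homomorphism of Theorem~\ref{thm:pi}. That homomorphism is continuous and so commutes with the integral. Cauchy's formula, applied to each $f_\ell$, now identifies the operator with $\pi(f|_{K^+})=f(T)$.
\end{remark}

\end{document}
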